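# Logarithmic connections and torus actions on principal bundles: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Dey and Poddar state that a principal bundle with connected reductive structure group $G$ on a smooth projective toric variety is torus equivariant if and only if it has a logarithmic connection singular along the boundary. As stated, this is false, already for $\mathrm{SL}_2$ on $\mathbb P^2$. We give a short proof of the optimal correct statement, for all affine algebraic groups. The torus action is read off from the generalized eigenspaces of a single vector field. In general the torus must act on the base through $t\mapsto t^{e(G)}$, for an explicit integer $e(G)$. Our proof gives the original statement for every connected reductive group for which it is true, namely the groups of type A with connected centre.

## 1. Introduction

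We work over $\mathbb C$. Let $M$ be a smooth projective toric variety with torus $T$. We identify the open orbit with $T$ and put $D=M\setminus T$. Let $G$ be an affine algebraic group and $p:E\to M$ an algebraic principal $G$-bundle.

A *logarithmic connection* on $E$ is an $\mathcal O_M$-linear lift of the inclusion $TM(-\log D)\to TM$ to the Atiyah bundle $(p_*TE)^G$. It is *integrable* if it preserves Lie brackets. By GAGA, holomorphic and algebraic logarithmic connections are the same.

For $n\ge1$, an *$n$-structure* on $E$ is an algebraic action of $T$ on $E$ that commutes with $G$ and satisfies
$$p(tz)=t^n\,p(z).$$
A $1$-structure is a $T$-equivariant structure in the usual sense.

### Previous results

Klyachko [Kl, Proposition 1.2.1] proved that a vector bundle $V$ on $M$ is equivariant if $t^*V\cong V$ for all $t\in T$. Using this, Biswas, Muñoz and Sánchez [BMS] proved that $V$ is equivariant if and only if it has a logarithmic connection.

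Biswas, Dey and Poddar [BDP, Proposition 3.2] showed that every equivariant principal bundle has a canonical integrable logarithmic connection. Their main result [BDP, Proposition 4.1 and Theorem 4.2] is the following assertion, for connected reductive $G$.

> $(\ast)$ The bundle $E$ is $T$-equivariant $\iff$ $E$ has a logarithmic connection $\iff$ $t^*E\cong E$ for all $t\in T$.

The first equivalence is stated for possibly singular projective toric varieties in [DKP]. Azad, Biswas and Khadam [ABK] show that a logarithmic connection exists exactly when the action lifts to some connected complex Lie group surjecting onto the acting group. Khan and Poddar [KP] treat actions of simply connected semisimple groups. I know of no earlier counterexample to $(\ast)$, or correction of it.

### Results

**Assertion $(\ast)$ cannot be proved in its stated generality, because it is false.** Section 2 gives a short counterexample. We prove the following instead.

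Let $H$ be a maximal torus of $G$, with character lattice $X(H)$. Let $\Phi$ be the set of nonzero weights of $H$ on $\mathfrak g$. For $\Psi\subset\Phi$ put
$$Z_\Psi=\{h\in H:\alpha(h)=1\text{ for all }\alpha\in\Psi\}.$$
Define $e(G)$ as the least positive integer that kills all the component groups $Z_\Psi/Z_\Psi^0$. Equivalently, it is the least positive integer that kills the torsion of every $X(H)/\mathbb Z\Psi$.

**Theorem A.** *For any affine algebraic group $G$, the following are equivalent.*

- (a) *$E$ has a logarithmic connection.*
- (b) *$E$ has an integrable logarithmic connection.*
- (c) *$t^*E\cong E$ for all $t\in T$.*
- (d) *$E$ has an $n$-structure for some $n\ge 1$.*
- (e) *$E$ has an $e(G)$-structure.*

*Moreover, every $n$-structure determines a canonical integrable logarithmic connection.*

**Theorem B.** *Let $G$ be connected reductive, and suppose that $e(G)$ does not divide $n$. Then some principal $G$-bundle on $\mathbb P^2$ satisfies* (a)–(e) *and has no $n$-structure.*

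**Corollary C.** *For connected reductive $G$, the following are equivalent:*

1. *$(\ast)$ holds for all $M$ and $E$;*
2. *$e(G)=1$;*
3. *$G$ has connected centre and all its simple factors are of type A.*

For example, $e(\mathrm{GL}_r)=e(\mathrm{PGL}_r)=1$, while $e(\mathrm{SL}_r)=r$.

### What is simpler

The argument of [BDP] uses an algebraic group structure on the group of all lifts to $E$ of elements of $T$ (see [Br, Theorem 4.2] for representability). It identifies the Lie algebra of this group, chooses a maximal torus in it, and applies the Levi reduction theorems of [BBN] and [BP]. The proof for vector bundles in [BMS] also uses the group of lifts, and then quotes Klyachko's criterion.

The proof of Theorem A, which is all of Section 3, uses none of these ingredients. Its main input is that a vector bundle on $M$ has a finite-dimensional space of sections. One eigenspace decomposition then treats (a) and (c) together, with no hypothesis on $G$. For vector bundles this already gives the theorems of [Kl] and [BMS] on $M$ (Remark 2).

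To reach the optimal exponent we keep one idea from [BDP], namely twisting by the centre of a reduction of structure group. Our reduction is a component of the fixed locus of a finite group. Sections 2 and 4 show that Theorem A cannot be improved, and its proof does not depend on them.

## 2. A counterexample to $(\ast)$

Let $T=\{[1:t_1:t_2]\}\subset\mathbb P^2$. Define a rank two vector bundle $V$ by
$$0\to\mathcal O(-2)\xrightarrow{(x_0^2,\;x_1,\;x_2)}\mathcal O\oplus\mathcal O(-1)\oplus\mathcal O(-1)\to V\to0 .$$
Then $\det V\cong\mathcal O$. Fix a trivialization, and let $E$ be the $\mathrm{SL}_2$-bundle of frames of determinant one.

*The bundle $E$ has a $2$-structure.* The three entries are monomials, so the summands can be linearized to make $V$ an equivariant vector bundle. The torus acts on $H^0(\det V)=\mathbb C$ by a character $\delta$. Now let $t$ act on $V$ by $\delta(t)^{-1}$ times the action of $t^2$. This preserves the trivialization of $\det V$, so it gives a $2$-structure on $E$. By §3.1 below, $E$ has an integrable logarithmic connection and $t^*E\cong E$ for all $t$.

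*The bundle $E$ is not equivariant.* Since $H^0(\mathcal O(-2))=H^1(\mathcal O(-2))=0$, the space $H^0(V)$ is spanned by the image $\sigma$ of $(1,0,0)$. On the chart $x_0=1$, the last two summands give a frame $f_1,f_2$ of $V$, and
$$\sigma=-x_1f_1-x_2f_2 .$$
So $\sigma$ has a nondegenerate zero at the fixed point $o=[1:0:0]$. Differentiation at $o$ gives a canonical isomorphism
$$H^0(V)\otimes T_o\mathbb P^2\;\cong\;V_o .$$

Take any equivariant structure on $V$, and let $\chi$ be the character of the line $H^0(V)$. Then $T$ acts on $\det V_o$ by $\chi(t)^2t_1t_2$. This character is nontrivial, because $t_1t_2$ is not a square in the character lattice. An equivariant structure coming from $E$ would act trivially on $\det V_o$. Hence $E$ has none. $\square$

The error in [BDP, §4] is the claim that the group called $T_{\mathcal A}$ there embeds in the identity component of the centre of the Levi subgroup. That group is the kernel of a surjection of tori, and it may be disconnected. In our example $V$ is indecomposable, since $c_1(V)=0$ and $c_2(V)=1$. The Levi subgroup is therefore $\mathrm{SL}_2$ itself, while $T_{\mathcal A}=\{\pm1\}$.

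## 3. Proof of Theorem A

Let $X$ be the character lattice of $T$. The variety $M$ is covered by $T$-stable *charts* $U\cong\mathbb C^d$, whose coordinates $x_1,\dots,x_d$ form a basis of $X$.

**Lemma 1.** *Let $\Lambda\supset X$ be a finitely generated abelian group, and let $n$ kill the torsion of $\Lambda/X$. Then there is a homomorphism $r:\Lambda\to X$ with $r(\chi)=n\chi$ for all $\chi\in X$.*

*Proof.* Let $\Lambda_1\subset\Lambda$ be the preimage of the torsion of $\Lambda/X$. It is a direct summand, because $\Lambda/\Lambda_1$ is free. Project onto $\Lambda_1$ and multiply by $n$. $\square$

### 3.1. The easy implications

On a chart, the fields $x_i\,\partial/\partial x_i$ form both a basis of $\mathfrak t=\operatorname{Lie}T$ and a frame of $TM(-\log D)$. Hence $TM(-\log D)=\mathcal O_M\otimes\mathfrak t$. A logarithmic connection is therefore a linear map that sends each $\xi\in\mathfrak t$ to a $G$-invariant vector field $\tilde\xi$ on $E$ lifting $\xi$. It is integrable if and only if these fields commute.

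Given an $n$-structure, let $\tilde\xi$ be $1/n$ times the vector field that $\xi$ generates on $E$. This is the canonical integrable connection. For $n=1$ it is the connection of [BDP]. An $n$-structure also gives (c), since every element of $T$ is an $n$-th power.

Thus (e)⇒(d)⇒(b)⇒(a) and (d)⇒(c).

### 3.2. Each of (a) and (c) implies (d)

We use the classical correspondence between torus actions and gradings. The morphism $p$ is affine, so $A=\mathcal O(p^{-1}T)$ is a finitely generated algebra. It contains $A_U=\mathcal O(p^{-1}U)$ for every chart $U$. Define an operator $\theta$ on $A$ and a group $\Delta$ as follows.

- In case (a), choose $\xi\in\mathfrak t$ with $\mathbb Q$-linearly independent coordinates. Let $\theta$ be the derivation $\tilde\xi$, and let $\Delta=\mathbb C$.
- In case (c), choose $t\in T$ with multiplicatively independent coordinates. Let $\theta$ be pullback by a $G$-equivariant automorphism of $E$ covering $t$, and let $\Delta=\mathbb C^*$.

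In both cases $\theta$ commutes with $G$ and preserves every $A_U$. Each character $\chi\in X$, viewed in $A$, is an eigenvector of $\theta$. By the choice of $\xi$ or $t$, taking the eigenvalue embeds $X$ as a subgroup of $\Delta$. We write $\Delta$ additively.

**The operator $\theta$ is locally finite.** Let $l\ge0$, and let $W\subset\mathcal O(G)$ be a finite-dimensional subspace stable under left translation. Let $A_{W,l}$ be the space of $a\in A$ such that

1. for each $z\in p^{-1}T$, the function $g\mapsto a(zg)$ lies in $W$;
2. for each chart $U$, we have $(x_1\cdots x_d)^l a\in A_U$.

These spaces exhaust $A$. The operator $\theta$ preserves condition 1 because it commutes with $G$. It preserves condition 2 because it preserves $A_U$ and $x_1\cdots x_d$ is an eigenvector. Sending $a$ to the equivariant map $z\mapsto(g\mapsto a(zg))$ gives an injection
$$A_{W,l}\hookrightarrow H^0\big(M,(E\times^GW)(lD)\big).$$
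So $A_{W,l}$ is finite-dimensional.

**The grading.** It follows that $A=\bigoplus_{c\in\Delta}A_c$, where $A_c$ is the generalized eigenspace of $\theta$ with eigenvalue $c$. Since $\theta$ is a derivation or an algebra automorphism, $A_cA_{c'}\subset A_{c+c'}$. Each $A_c$ is $G$-stable, and each $A_U$ is a graded subalgebra because it is $\theta$-stable.

Since $A$ is finitely generated, the degrees that occur generate a finitely generated group $\Lambda\supset X$. Choose $n$ and $r:\Lambda\to X$ as in Lemma 1, and give $A_c$ the new degree $r(c)$.

This $X$-grading defines an action of $T$ on $p^{-1}T$ that commutes with $G$ and extends to every $p^{-1}U$. The extensions agree on overlaps, since $p^{-1}T$ is dense. Each character $\chi$ now has degree $n\chi$, so $p(tz)=t^np(z)$. This is an $n$-structure. $\square$

**Remark 2.** For a vector bundle $V$, decompose the module $\Gamma(T,V)=\bigcup_lH^0(M,V(lD))$ in place of $A$. Now $r$ need only be a map of sets $\Delta\to X$ with $r(c+\chi)=r(c)+\chi$, and a choice of coset representatives provides one. Every $\Gamma(U,V)$ becomes an $X$-graded $\mathcal O(U)$-submodule of $\Gamma(T,V)$, so $V$ is equivariant. This proves $(\ast)$ for $\mathrm{GL}_r$ directly.

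### 3.3. (d) implies (e)

Fix an $n$-structure. The finite group $K=\{\kappa\in T:\kappa^n=1\}$ acts on the fibres of $E$. Choose $z_0\in E$ over a $T$-fixed point, and define a homomorphism $\eta:T\to G$ by $tz_0=z_0\eta(t)$. After moving $z_0$ in its fibre, we may assume $\eta(T)\subset H$.

Let $C$ be the centralizer of $\eta(K)$ in $G$, and let $L=C^0$. Put $Z=Z_\Psi$, where $\Psi\subset\Phi$ is the set of weights trivial on $\eta(K)$. Then $\eta(K)\subset Z\subset H\subset L$. The group $Z$ acts trivially on $\operatorname{Lie}L=\mathfrak g^{\eta(K)}$, so it is central in $L$.

**Reduction to $L$.** For a homomorphism $\varphi:K\to G$, put
$$F_\varphi=\{z\in E:\ \kappa z=z\varphi(\kappa)\text{ for all }\kappa\in K\}.$$
This is the fixed locus of $K$ acting by $z\mapsto\kappa z\varphi(\kappa)^{-1}$. So it is smooth, with tangent spaces $(T_zE)^K$. These map onto $T_{p(z)}M$, by averaging over $K$. Hence $F_\varphi\to M$ is smooth and has open image.

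Every point of $E$ lies in exactly one $F_\varphi$, and $F_\varphi\, g=F_{g^{-1}\varphi g}$. So the open sets $p(F_\varphi)$ cover $M$, and any two are equal or disjoint. As $M$ is connected, the set $F=F_{\eta|_K}$, which contains $z_0$, maps onto $M$. Its fibres are $C$-orbits, so it is a principal $C$-bundle.

The smooth variety $M$ is simply connected, since it has a dense Zariski open subset $\mathbb C^d$. The finite covering $F/L\to M$ is therefore trivial, and a connected component $P$ of $F$ is a principal $L$-bundle. The torus $T$ preserves $F$ and, being connected, preserves $P$.

**Twisting.** Let $T\times Z$ act on $P$ by $(t,c)z=tzc$. This action commutes with $L$, so it extends to $E=P\times^LG$. By the definition of $F$, it factors through the diagonalizable group
$$S=(T\times Z)\big/\{(\kappa,\eta(\kappa)^{-1}):\kappa\in K\}.$$
The group $S$ acts on $M$ through the surjection $\pi:S\to T$, $(t,c)\mapsto t^n$, whose kernel is $Z$.

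On character groups, $\pi$ gives an inclusion $X\subset X(S)$ with quotient $X(Z)=X(H)/\mathbb Z\Psi$. The torsion of this quotient is killed by $e(G)$. Dualizing Lemma 1 gives a homomorphism $\phi:T\to S$ with $\pi\phi(t)=t^{e(G)}$. Letting $T$ act through $\phi$ gives an $e(G)$-structure. This completes the proof of Theorem A. $\square$

## 4. Optimality

We use the following standard facts from [Bo].

- The connected centralizer of a semisimple element $s$ in a connected reductive group is reductive, with Lie algebra $\mathfrak g^s$.
- Any two Borel subgroups contain a common maximal torus.
- The maximal tori of an affine algebraic group are conjugate.
- A subgroup generated by closed connected subgroups is closed and connected.

The gluing below is an instance of the usual description of toric principal bundles by cocharacters [BDP2, KM]. Step 3 is an infinitesimal form of the known description of their equivariant automorphisms as an intersection of parabolic subgroups (see, for example, [AGP]). We verify directly what we need.

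### Proof of Theorem B

**Step 1: the data.** Since $e(G)\nmid n$, there are $\Psi\subset\Phi$ and $s\in Z_\Psi$ with $s^n\notin Z_\Psi^0$. We may take $s$ of finite order $m$, because $Z_\Psi$ is the product of a torus and a finite group.

Let $L$ now be the connected centralizer of $s$, and let $Z$ be its centre. The roots of $L$ include $\Psi$, so $s\in Z\subset Z_\Psi$. Hence
$$s^n\notin Z^0. \tag{1}$$

Let $B_0,B_1$ be opposite Borel subgroups of $L$ containing $H$. Let $\nu=\sum\nu_\alpha$ be a sum of nonzero root vectors, one for each simple root of $B_0$. Put $B_2=\exp(\nu)B_1\exp(-\nu)$. For $h\in\mathfrak h=\mathfrak b_0\cap\mathfrak b_1$,
$$\operatorname{Ad}(\exp(-\nu))h=h+\sum\alpha(h)\nu_\alpha+(\text{terms of greater height}).$$
This lies in $\mathfrak b_1$ only if every $\alpha(h)$ vanishes. Therefore
$$\mathfrak b_0\cap\mathfrak b_1\cap\mathfrak b_2=\operatorname{Lie}Z. \tag{2}$$

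Put $(s_0,s_1,s_2)=(s^{-1},s,1)$, and let $\zeta$ be a primitive $m$-th root of unity. In a maximal torus of $B_j$, choose a cocharacter $\lambda_j$ with $\lambda_j(\zeta)=s_j$. Adding $m$ times a sufficiently dominant cocharacter, we may assume that $\lambda_j$ is strictly dominant for $B_j$.

For each $i$, with $\{i,j,k\}=\{0,1,2\}$, choose a maximal torus $H_i$ of $L$ in $B_j\cap B_k$. For $j\neq i$, let $\lambda_{ij}$ be a $B_j$-conjugate of $\lambda_j$ with values in $H_i$. Then $\lambda_{ij}(\zeta)=s_j$, since $s_j$ is central in $L$. Strict dominance gives two further properties:

- for $b\in B_j$, the map $v\mapsto\lambda_{ij}(v)\,b\,\lambda_{ij}(v)^{-1}$ extends regularly to $v=0$;
- for $w\in\operatorname{Lie}L$, the map $v\mapsto\operatorname{Ad}(\lambda_{ij}(v))w$ extends to $v=0$ only if $w\in\mathfrak b_j$.

**Step 2: the bundle.** Write the points of $T\subset\mathbb P^2$ as $y=[y_0:y_1:y_2]$, and let $K$ be the $m$-torsion subgroup of $T$. Define homomorphisms
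$$g_i:T\to H_i,\qquad g_i(y)=\lambda_{ij}(y_j/y_i)\,\lambda_{ik}(y_k/y_i).$$
All three agree on $K$, where they send $[\zeta^{a_0}:\zeta^{a_1}:\zeta^{a_2}]$ to $s^{a_1-a_0}$. So the formula
$$g_{ik}(y^m)=g_i(y)g_k(y)^{-1}$$
defines morphisms $g_{ik}:T\to L$ that satisfy the cocycle condition.

Let $U_i=\{x_i\ne0\}\subset\mathbb P^2$. We claim that $g_{ik}$ extends to $U_i\cap U_k$. Put $u=y_k/y_i$ and $v=y_j/y_i$, and write $\lambda_{kj}=b\lambda_{ij}b^{-1}$ with $b\in B_j$. Then
$$g_i(y)g_k(y)^{-1}=\lambda_{ik}(u)\,\big[\lambda_{ij}(v)\,b\,\lambda_{ij}(v)^{-1}\big]\,b^{-1}\lambda_{kj}(u)\lambda_{ki}(u).$$
This is regular on $\mathbb C^*\times\mathbb C$. Being $K$-invariant, it is a regular function of $(u^m,v^m)$, which proves the claim.

Glue the trivial bundles $U_i\times G$ by the $g_{ik}$ to obtain $E$. The formulas
$$(t,c)(x,g)=(t^mx,\;c\,g_i(t)\,g)\qquad\text{on }U_i\times G$$
define an action of $T\times Z^0$ on $E$, because $g_{ik}(t^mx)=g_i(t)g_{ik}(x)g_k(t)^{-1}$ and $Z$ is central in $L$. In particular $E$ has an $m$-structure, so it satisfies (a)–(e).

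**Step 3: invariant sections of the adjoint bundle.** A $T$-invariant section of $\operatorname{ad}E$ is given by regular maps $\psi_i:U_i\to\mathfrak g$ with
$$\psi_i(y^m)=\operatorname{Ad}(g_i(y))w,$$
where $w=\psi_i(1)$ does not depend on $i$. Taking $y\in K$ shows that $w\in\mathfrak g^s=\operatorname{Lie}L$. Taking $y_i=y_k=1$ and letting $y_j\to0$ shows that $w\in\mathfrak b_j$. By (2), the invariant sections form a space of dimension at most $\dim Z$.

**Step 4: there is no $n$-structure.** Suppose that there is one. In the notation of §3.2, choose a space $R=A_{W,l}$ that generates $A$. Every $G$-equivariant automorphism of $E$ covering an element of $T$ preserves $R$, and is determined by its action on $R$.

The action of $T\times Z^0$ and the $n$-structure thus give two tori in $T\times\mathrm{GL}(R)$, where the first factor records the action on the base. They generate a closed connected subgroup $\mathcal G$. This group acts rationally on $A$, which is a quotient of $\operatorname{Sym}R$, and it preserves each $A_U$. So it acts algebraically and faithfully on $E$. Let $\pi:\mathcal G\to T$ be the projection.

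Let $S\subset\mathcal G$ be the image of $T\times Z^0$. The kernel $N$ of $\pi|_S$ is the image of $K\times Z^0$. Thus $N=\langle s\rangle Z^0$, acting by left multiplication on each $U_i\times G$. In particular $N^0=Z^0$ and $\dim S=2+\dim Z$.

If $S'\supset S$ is a torus of $\mathcal G$, then the Lie algebra of $\ker(\pi|_{S'})$ consists of $T$-invariant sections of $\operatorname{ad}E$. By Step 3, $\dim S'\le2+\dim Z$. So $S$ is a maximal torus of $\mathcal G$.

Conjugating the $n$-structure into $S$ gives a homomorphism $\phi:T\to S$ with $\pi\phi(t)=t^n$. The homomorphism
$$\gamma\longmapsto\gamma^n\,\phi(\pi\gamma)^{-1}$$
maps the connected group $S$ into $N$, and hence into $Z^0$. It sends $s\in N$ to $s^n$. This contradicts (1). $\square$

### Proof of Corollary C

Theorem A, together with Theorem B for $n=1$, shows that statements 1 and 2 are equivalent.

The centre of $G$ is $Z_\Phi$, so $e(G)=1$ forces it to be connected. Assume now that it is connected. Then $X(H)/\mathbb Z\Phi$ is free, so $X(H)/\mathbb Z\Psi$ has the same torsion as $\mathbb Z\Phi/\mathbb Z\Psi$.

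If all simple factors are of type A, realize the roots as differences of basis vectors of some $\mathbb Z^q$. The quotient $\mathbb Z^q/\mathbb Z\Psi$ only identifies some basis vectors, so it is free. Its subgroup $\mathbb Z\Phi/\mathbb Z\Psi$ is then free too, and $e(G)=1$.

If some factor is not of type A, its highest root has a coefficient $c\ge2$ at some simple root. In a base of $\Phi$, replace that simple root by this highest root, and call the result $\Psi$. Then $\mathbb Z\Phi/\mathbb Z\Psi\cong\mathbb Z/c$, so $e(G)>1$. $\square$

For $\mathrm{SL}_r$, the same identification of basis vectors gives $X(H)/\mathbb Z\Psi\cong\mathbb Z^q/\mathbb Z(r_1,\dots,r_q)$ with $r_1+\dots+r_q=r$. The torsion is cyclic of order $\gcd(r_1,\dots,r_q)$. This divides $r$, and equals $r$ when $\Psi=\Phi$. Hence $e(\mathrm{SL}_r)=r$.
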